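\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\fg}{\mathfrak{g}}
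\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title[Gauss decomposition of the positive semigroup]{Gauss decomposition of the $\Theta$-positive semigroup: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guichard and Wienhard proved that, in a semisimple Lie group with a positive structure relative to a set~$\Theta$ of simple roots, the non-negative semigroup is closed, and that this semigroup and its interior admit Gauss decompositions. Their proof uses the parametrization of the positive unipotent semigroup and the geometry of diamonds in the flag variety. We give a short proof that starts from the definition of a positive structure and uses no earlier result on positivity. It rests on one exchange relation, between exponentials of extremal elements of the invariant cones. For positive times this relation gives the decompositions and a determinantal inequality. For small negative times it shows that the unipotent semigroups are closed.
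\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An invertible totally non-negative matrix is the product of a lower unipotent, a diagonal, and an upper unipotent matrix of the same kind. Lusztig \cite{Lus94} extended this factorization to split real reductive groups. Guichard and Wienhard \cite{GW25} then introduced positivity relative to a subset~$\Theta$ of the set~$\Delta$ of simple roots of a real semisimple Lie group~$G$. Their notion covers Lusztig's case $\Theta=\Delta$, the Hermitian groups of tube type, and two further families.

A positive structure consists of invariant cones~$c_\alpha$, $\alpha\in\Theta$, in the Lie algebra of the unipotent radical~$U_\Theta$ of the parabolic subgroup~$P_\Theta$. Their exponentials generate a semigroup $U_\Theta^{\geq0}$, and the opposite cones give a semigroup $U_\Theta^{\opp\geq0}$. These two semigroups and the identity component~$L_\Theta^\circ$ of the Levi factor generate the non-negative semigroup $G_\Theta^{\geq0}$. The positive semigroups $U_\Theta^{>0}$, $U_\Theta^{\opp>0}$, and $G_\Theta^{>0}$ are the interiors, taken in $U_\Theta$, $U_\Theta^{\opp}$, and~$G$ respectively.

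\subsection*{Decomposition of the semigroups}
The purpose of this article is to give an elementary proof of the following theorem of Guichard and Wienhard \cite[Theorem~1.1]{GW26}.

\begin{theorem}\label{thm:main}
For every positive structure relative to~$\Theta$ on a real semisimple Lie group~$G$, the semigroup $G_\Theta^{\geq0}$ is closed in~$G$, it satisfies $G_\Theta^{\geq0}G_\Theta^{>0}\subset G_\Theta^{>0}$, and
\begin{align*}
G_\Theta^{\geq0}&=U_\Theta^{\geq0}\,L_\Theta^\circ\,U_\Theta^{\opp\geq0}=U_\Theta^{\opp\geq0}\,L_\Theta^\circ\,U_\Theta^{\geq0},\\
G_\Theta^{>0}&=U_\Theta^{>0}\,L_\Theta^\circ\,U_\Theta^{\opp>0}=U_\Theta^{\opp>0}\,L_\Theta^\circ\,U_\Theta^{>0}.
\end{align*}
\end{theorem}

The proof in \cite{GW26} identifies $U_\Theta^{>0}L_\Theta^\circ U_\Theta^{\opp>0}$ with a connected component of the intersection of two open Bruhat cells, and controls its closure by taking limits of nested diamonds. It relies on the theory of \cite{GW25,GLW}: the classification, the $\Theta$-Weyl group and the resulting parametrization of $U_\Theta^{>0}$, the $\Theta$-principal~$\fsl_2$, and positive tuples of flags.

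None of this is used here. Apart from the structure theory of semisimple Lie groups, we quote two classical theorems, due to Chow--Rashevskii and to Whitney (Section~\ref{sec:classical}). The other results of \cite{GW26}, on proximality and on flag varieties, are not treated.

\subsection*{Exchanging extremal elements}
Lusztig obtains the decomposition in the split case by moving root subgroups past each other with an identity in $\SL_2(\R)$. It is observed in \cite[Remark~3.3]{GW26} that this strategy extends to all~$\Theta$ if one proves a general exchange relation, and a cluster-theoretic form of that relation is announced there. For Hermitian groups of tube type, decompositions of this kind go back to the work of Koufany \cite{Kou95} and of Lawson and Lim \cite{LL00}.

We avoid the general relation by exchanging only elements on the extreme rays of the cones. For $\Sp_{2n}(\R)$ and the cone of positive semidefinite matrices, these are the matrices of rank one. An extremal element and an opposite one generate a Lie algebra that is abelian, Heisenberg, or $\fsl_2(\R)$, so the split formula applies to them unchanged (Lemma~\ref{lem:exchange}). This trichotomy is familiar from the theory of extremal elements in Lie algebras \cite{CSUW01}.

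\subsection*{Closedness}
That $G_\Theta^{\geq0}$ is closed follows from the next statement. Here $\delta(g)$ and $\delta^{\opp}(g)$ are the principal minors of $\Ad(g)$ corresponding to the Lie algebras of $U_\Theta$ and $U_\Theta^{\opp}$.

\begin{theorem}\label{thm:closed_intro}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}
\item\label{intro:length} There is an integer~$k$ such that every element of $U_\Theta^{\geq0}$ is a product of $k$~exponentials of extremal elements, and $U_\Theta^{\geq0}$ is closed.
\item\label{intro:ineq} Every $g\in G_\Theta^{\geq0}$ satisfies $\delta(g)\,\delta^{\opp}(g)\geq1$.
\end{enumerate}
\end{theorem}

The closedness in~(\ref{intro:length}) is due to Lusztig \cite[Proposition~4.2]{Lus94} in the split case and to Guichard and Wienhard \cite[Theorem~1.4]{GW25} in general. Both proofs go through parametrizations by reduced words. Our argument appears to be new, even in the split case. The exchange relation preserves the length of a product and remains valid for small negative times. This forces the set of products of length~$k$ to be a union of pieces taken from one finite list, independent of~$k$. The argument yields neither an explicit~$k$ nor a parametrization.

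For $\SL_n(\R)$, inequality~(\ref{intro:ineq}) is a consequence of the Hadamard--Fischer inequalities for totally non-negative matrices. Lusztig's proof that $G_\Delta^{\geq0}$ is closed \cite[Theorem~4.3]{Lus94} uses canonical bases. Bao \cite[Section~3.4]{Bao26} recently replaced them by a regular function that is at least~$1$ on $G_\Delta^{>0}$ and vanishes on the Bruhat cells of codimension one. Inequality~(\ref{intro:ineq}) is the same device for arbitrary~$\Theta$.

\section{Preliminaries and notation}\label{sec:prelim}

All our semigroups lie in the identity component of~$G$, so we assume that $G$ is connected. We also assume $\Theta\neq\emptyset$, the other case being trivial. We write $e^X$ for $\exp(X)$. A general reference for this section is \cite[Chapters~VI and~VII]{Kna02}.

\subsection{Roots}
Let $\fg$ be the Lie algebra of~$G$, $B$~its Killing form, $\tau$~a Cartan involution, and $\fa$~a Cartan subspace with $\tau|_\fa=-\Id$. Let $\Sigma\supset\Delta$ be the restricted roots and the simple roots, and $W$~the Weyl group. Each $w\in W$ has a representative $\dot w\in G$. The coroot of~$\beta$ is $H_\beta\in\fa$, and $s_\beta$~is the associated reflection.

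Every non-zero $X\in\fg_\beta$ belongs to an $\fsl_2$-triple $(X,H_\beta,Y)$ in which $Y$~is a positive multiple of $-\tau X$. By the representation theory of~$\fsl_2$,
\begin{equation}\label{eq:onto}
[X,\fg_{\gamma-\beta}]=\fg_\gamma\quad\text{whenever }\gamma(H_\beta)>0.
\end{equation}
The sum~$\fn$ of the positive root spaces is generated, as a Lie algebra, by the $\fg_\beta$ with $\beta\in\Delta$. We set $N=\exp\fn$ and $N^{\opp}=\exp\tau\fn$.

\subsection{Parabolic subgroups and the open cell}
We drop the index~$\Theta$ and write
\[U=U_\Theta,\quad V=U_\Theta^{\opp},\quad L=L_\Theta,\quad P=LU,\quad P^{\opp}=LV.\]
The Lie algebra~$\fu$ is the sum of the $\fg_\gamma$ with $\gamma$~positive and not in the span of $\Delta\smallsetminus\Theta$. One has $\fv=\tau\fu$ and $\fg=\fv\oplus\fl\oplus\fu$, and $P$~is the normalizer of~$\fu$. The product maps $V\times L\times U\to G$ and $U\times L\times V\to G$ are diffeomorphisms onto open sets. The Bruhat decomposition gives
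\begin{equation}\label{eq:bruhat}
G=\bigcup_{w\in W}N\dot wP=\bigcup_{w\in W}N^{\opp}\dot wP.
\end{equation}

For $g\in G$, let $\delta(g)$ and $\delta^{\opp}(g)$ be the determinants of the diagonal blocks $\fu\to\fu$ and $\fv\to\fv$ of $\Ad(g)$. For $\ell\in L$, let $\chi(\ell)=\det(\Ad(\ell)|_\fu)$. This character is positive on~$L^\circ$.

\begin{lemma}\label{lem:minor}
For $u\in U$, $\ell\in L$, and $v\in V$, one has $\delta(v\ell u)=\chi(\ell)$ and $\delta^{\opp}(u\ell v)=\chi(\ell)^{-1}$. Moreover $VLU=\{g\in G\mid\delta(g)\neq0\}$.
\end{lemma}

\begin{proof}
The group~$U$ acts unipotently on~$\fu$, and $V$ acts unipotently on $\fg/\fp^{\opp}\simeq\fu$. This gives the first formula. The second is obtained in the same way, since $B$ puts $\fv$ and~$\fu$ in duality. If $g\in N^{\opp}\dot wP$ and $\delta(g)\neq0$, then $\Ad(\dot w)\fu\cap\fp^{\opp}=0$. As $\Ad(\dot w)\fu$ is a sum of root spaces, it equals~$\fu$. Hence $\dot w\in P$ and $g\in P^{\opp}P=VLU$.
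\end{proof}

\subsection{Positive structures}
For $\alpha\in\Theta$, let $\fu_\alpha$ be the sum of the root spaces $\fg_{\alpha+\nu}$, where $\nu$~is a non-negative integral combination of $\Delta\smallsetminus\Theta$. Put $\fv_\alpha=\tau\fu_\alpha$. The $\fu_\alpha$ are irreducible $L^\circ$-modules and they generate~$\fu$ (see \cite{Kos10} and \cite[Section~2]{GW25}; this holds for every parabolic subgroup). Looking at roots, one sees that $[\fu_\alpha,\fv_\alpha]\subset\fl$, and that $[\fu_\alpha,\fv_\beta]=0$ for $\alpha\neq\beta$.

\begin{definition}[\cite{GW25}]
A \emph{positive structure} relative to~$\Theta$ is the choice, for each $\alpha\in\Theta$, of a non-zero $L^\circ$-invariant closed convex cone $c_\alpha\subset\fu_\alpha$ that is acute, i.e.\ contains no line. Set $c_\alpha^{\opp}=-\tau c_\alpha\subset\fv_\alpha$. The semigroups $U^{\geq0}$ and $V^{\geq0}$ are generated by $\bigcup_\alpha\exp c_\alpha$ and $\bigcup_\alpha\exp c_\alpha^{\opp}$ respectively, and $G^{\geq0}$ is generated by $U^{\geq0}\cup L^\circ\cup V^{\geq0}$. Their interiors in $U$, $V$, and~$G$ are $U^{>0}$, $V^{>0}$, and $G^{>0}$.
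\end{definition}

The semigroups $U^{\geq0}$ and $V^{\geq0}$ are normalized by~$L^\circ$. Replacing $\Delta$ by $-\Delta$ and $c_\alpha$ by $c_\alpha^{\opp}$ gives another positive structure, with the roles of $U$ and~$V$ exchanged and the same $G^{\geq0}$. This is what ``by symmetry'' refers to below.

\subsection{Two classical theorems}\label{sec:classical}
The following are needed only in Section~\ref{sec:unipotent}.
\begin{itemize}[leftmargin=*]
\item (Chow--Rashevskii; see \cite[Chapter~5]{AS04}.) Suppose that a family of smooth vector fields on a connected manifold, together with its iterated brackets, spans every tangent space. Then any two points are joined by a finite concatenation of integral curves of the family, run forwards or backwards.
\item (Whitney \cite{Whi57}.) The complement in~$\R^n$ of the zero set of a polynomial has finitely many connected components.
\end{itemize}

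\section{Extremal elements and the exchange relation}\label{sec:extremal}

\subsection{Extreme rays of the cones}
The next lemma is known. It follows from the description of the cones in \cite{GW25} and the spectral theorem for symmetric cones \cite{FK94}. We give a direct proof, whose last step amounts to completing a square.

\begin{lemma}\label{lem:cone}
Let $\alpha\in\Theta$, and let $\pi\colon\fu_\alpha\to\fg_\alpha$ be the projection along the other root spaces.
\begin{enumerate}
\item\label{cone:line} The space $\fg_\alpha$ is a line, spanned by an element $X_\alpha\in c_\alpha$, and $\pi(c_\alpha)=\R_{\geq0}X_\alpha$.
\item\label{cone:weights} The eigenvalues of $\ad H_\alpha$ on~$\fu_\alpha$ belong to $\{0,1,2\}$, and the eigenspace for~$2$ is~$\fg_\alpha$.
\item\label{cone:sum} Every element of $c_\alpha$ is a finite sum of elements of $\Ad(L^\circ)X_\alpha$.
\end{enumerate}
\end{lemma}

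\begin{proof}
A root $\gamma=\alpha+\nu$ of~$\fu_\alpha$ satisfies $\gamma(H_\alpha)=2+\nu(H_\alpha)\leq2$. In case of equality $s_\alpha\gamma=\nu-\alpha$ is a root, which forces $\nu=0$. So the largest eigenvalue is~$2$, with eigenspace~$\fg_\alpha$.

(\ref{cone:line}) It follows that $\pi=\lim_{t\to+\infty}e^{-2t}\Ad(e^{tH_\alpha})$ preserves~$c_\alpha$. By irreducibility $c_\alpha$ spans~$\fu_\alpha$, so $\pi(c_\alpha)$ contains some $X_\alpha\neq0$. By~\eqref{eq:onto}, $[\fg_0,X]=\fg_\alpha$ for all non-zero $X\in\fg_\alpha$. Hence the connected centralizer of~$\fa$, which lies in~$L^\circ$, has only open orbits in $\fg_\alpha\smallsetminus\{0\}$. If $\dim\fg_\alpha>1$, there is a single orbit and $-X_\alpha\in c_\alpha$, contrary to acuteness.

(\ref{cone:weights}) For $\beta\in\Delta\smallsetminus\Theta$, an $\fsl_2$-triple through $H_\beta$ in~$\fl$ integrates to a homomorphism $\SL_2(\R)\to\Ad(L^\circ)$. The image of $-\Id$ multiplies $X_\alpha$ by $(-1)^{\alpha(H_\beta)}$, so $\alpha(H_\beta)$ is even by acuteness. Hence the group~$W_L$ generated by these~$s_\beta$ fixes $\alpha$ modulo $2\Z\Sigma$, and $(w\alpha)(H_\alpha)$ is even for all $w\in W_L$. Since $w\alpha$ has the same length as~$\alpha$ and differs from~$-\alpha$, this integer is greater than~$-2$. It is therefore non-negative.

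Choose $w\in W_L$ such that $H=w^{-1}H_\alpha$ satisfies $\beta(H)\geq0$ for all $\beta\in\Delta\smallsetminus\Theta$. If $\gamma$ is a root of~$\fu_\alpha$, so is $w^{-1}\gamma$, and
\[\gamma(H_\alpha)=(w^{-1}\gamma)(H)\geq\alpha(H)=(w\alpha)(H_\alpha)\geq0.\]

(\ref{cone:sum}) A closed acute convex cone is generated by its extreme rays. It thus suffices to show that a vector~$Z$ spanning an extreme ray of~$c_\alpha$ lies in $\Ad(L^\circ)X_\alpha$. By irreducibility we may conjugate~$Z$ so that $\pi(Z)\neq0$, and then, using $e^{tH_\alpha}$, so that $\pi(Z)=X_\alpha$. Write $Z=X_\alpha+Z_1+Z_0$, the indices being eigenvalues of $\ad H_\alpha$. By~\eqref{eq:onto}, $Z_1=[X_\alpha,T]$ for some $T\in\fl$ of eigenvalue~$-1$. Then $\Ad(e^T)Z=X_\alpha+Z'$ with $Z'$ of eigenvalue~$0$. Now
\[Z'=\lim_{t\to-\infty}\Ad(e^{tH_\alpha})(X_\alpha+Z')\]
belongs to~$c_\alpha$. Since $X_\alpha+Z'$ spans an extreme ray, $Z'=0$.
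\end{proof}

We rescale $X_\alpha$ so that $Y_\alpha=-\tau X_\alpha$ satisfies $[X_\alpha,Y_\alpha]=H_\alpha$.

\begin{definition}
Let $\cE_\alpha\subset c_\alpha$ and $\cE_\alpha^{\opp}\subset c_\alpha^{\opp}$ be the closures of $\Ad(L^\circ)X_\alpha$ and $\Ad(L^\circ)Y_\alpha$. The elements of $\cE=\bigcup_\alpha\cE_\alpha$ and of $\cE^{\opp}=\bigcup_\alpha\cE_\alpha^{\opp}$ are called \emph{extremal}. For $k\geq0$, set
\[V_k=\{e^{Y_1}\cdots e^{Y_k}\mid Y_1,\dots,Y_k\in\cE^{\opp}\}\subset V^{\geq0}.\]
\end{definition}

The sets $\cE$ and $\cE^{\opp}$ are closed, and stable under $L^\circ$ and under non-negative scalars. The sets~$V_k$ increase with~$k$ and are normalized by~$L^\circ$.

\subsection{The exchange relation}
Put $L^{\geq1}=\{\ell\in L^\circ\mid\chi(\ell)\geq1\}$, a subsemigroup of~$L^\circ$.

\begin{lemma}\label{lem:exchange}
Let $X\in\cE$, $Y\in\cE^{\opp}$, and $H=[X,Y]\in\fl$. There is $b\geq0$ such that, for all real~$t$ with $1+tb>0$,
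\begin{equation}\label{eq:exchange}
e^{tX}e^{Y}=e^{Y/(1+tb)}\,e^{sH}\,e^{tX/(1+tb)},\qquad s=\int_0^t\frac{dr}{1+rb}.
\end{equation}
If $t\geq0$, then $e^{sH}\in L^{\geq1}$.
\end{lemma}

\begin{proof}
If $X\in\cE_\alpha$ and $Y\in\cE_\beta^{\opp}$ with $\alpha\neq\beta$, then $H=0$ and we take $b=0$. If $\alpha=\beta$, we take $b=B(X,Y)/B(X_\alpha,Y_\alpha)$ and claim that
\begin{equation}\label{eq:brackets}
b\geq0,\qquad [H,X]=2bX,\qquad \tr(\ad H|_\fu)\geq0.
\end{equation}
By invariance and continuity we may check this for $X=X_\alpha$. The component of~$Y$ in~$\fg_{-\alpha}$ is then $bY_\alpha$, so $b\geq0$ by Lemma~\ref{lem:cone}(\ref{cone:line}) and symmetry. The operator $(\ad X_\alpha)^2$ sends the other components of~$Y$ to vectors of~$\fu_\alpha$ of eigenvalue greater than~$2$, that is, to zero. Hence $[H,X]=b[H_\alpha,X_\alpha]=2bX$. Finally, $H-bH_\alpha$ is a sum of root vectors of~$\fl$, so
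\[\tr(\ad H|_\fu)=b\sum_{\fg_\gamma\subset\fu}\gamma(H_\alpha)\dim\fg_\gamma.\]
A term with $\gamma(H_\alpha)<0$ is cancelled by that of $s_\alpha\gamma=\gamma+|\gamma(H_\alpha)|\alpha$, which is also a root of~$\fu$. This proves~\eqref{eq:brackets}, and with it the last assertion of the lemma. By symmetry we also have $[H,Y]=-2bY$.

If $b=0$, then $H$ commutes with $X$ and~$Y$, and \eqref{eq:exchange} is the Heisenberg relation $e^{tX}e^Y=e^Ye^{tH}e^{tX}$. If $b>0$, then $(X,H/b,Y/b)$ is an $\fsl_2$-triple and, with $d=1+tb$, \eqref{eq:exchange} becomes
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&0\\b/d&1\end{pmatrix}\begin{pmatrix}d&0\\0&1/d\end{pmatrix}\begin{pmatrix}1&t/d\\0&1\end{pmatrix}.
\]
This identity lifts to the universal cover of $\SL_2(\R)$, and so holds in~$G$, because both sides are continuous on the interval $1+tb>0$ and agree at $t=0$.
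\end{proof}

\begin{proposition}\label{prop:words}
Let $X\in\cE$ and $v\in V_k$. There is $b\geq0$ such that, for all real~$t$ with $1+tb>0$,
\[e^{tX}v=v'\,\ell\,e^{tX/(1+tb)}\quad\text{for some }v'\in V_k,\ \ell\in L^\circ,\]
with $\ell\in L^{\geq1}$ if $t\geq0$.
\end{proposition}

\begin{proof}
We use induction on~$k$, the case $k=0$ being trivial. Write $v=v_1e^Y$ with $v_1\in V_{k-1}$ and $Y\in\cE^{\opp}$. Let $b_1$ be the constant for $(X,v_1)$, let $b_2$ be the constant of Lemma~\ref{lem:exchange} for $(X,Y)$, and set $b=b_1+b_2$. If $1+tb>0$, then $1+tb_1>0$, and $t_1=t/(1+tb_1)$ satisfies $1+t_1b_2=(1+tb)/(1+tb_1)>0$. Hence
\[e^{tX}v=v_1'\,\ell_1\,e^{t_1X}e^Y=v_1'\,\ell_1\,e^{Y'}\ell_2\,e^{tX/(1+tb)}\]
with $v_1'\in V_{k-1}$ and $Y'\in\cE^{\opp}$. Take $v'=v_1'e^{\Ad(\ell_1)Y'}$ and $\ell=\ell_1\ell_2$.
\end{proof}

\section{The non-negative unipotent semigroup}\label{sec:unipotent}

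In this section Proposition~\ref{prop:words} is used for small~$t$ of both signs. By symmetry, the following statement contains Theorem~\ref{thm:closed_intro}(\ref{intro:length}).

\begin{proposition}\label{prop:unipotent}
Each $V_k$ is closed, and $V^{\geq0}=V_k$ for all large~$k$.
\end{proposition}

\begin{proof}
The first step is the usual properness argument, as in \cite{Lus94,GW25}. The cones are acute and $\bigoplus_\alpha\fv_\alpha$ meets $[\fv,\fv]$ trivially. So there is a linear form~$\lambda$ on~$\fv$ that vanishes on $[\fv,\fv]$ and satisfies $\lambda(Y)\geq\|Y\|$ on each~$c_\alpha^{\opp}$, for a fixed norm. By the Campbell--Hausdorff formula,
\[\lambda\bigl(\log(e^{Y_1}\cdots e^{Y_k})\bigr)=\sum_i\lambda(Y_i)\geq\sum_i\|Y_i\|\qquad(Y_i\in\cE^{\opp}).\]
The product map $(\cE^{\opp})^k\to V$ is therefore proper, and $V_k$ is closed.

Next we cover $V$ by finitely many pieces. For $w\in W$, let
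\[\cO_w=\{n\in N\mid\delta(n\dot w)\neq0\}.\]
By Lemma~\ref{lem:minor}, the equation $n\dot wP=f_w(n)P$ defines a continuous map $f_w\colon\cO_w\to V$. By~\eqref{eq:bruhat}, the images of these maps cover~$V$. The function $\delta(n\dot w)$ is a polynomial in $\log n$, so $\cO_w$ has finitely many connected components by Whitney's theorem. Call \emph{pieces} the finitely many sets $f_w(C)$, where $w\in W$ and $C$~is a component of~$\cO_w$.

We claim that a piece $f_w(C)$ that meets~$V_k$ is contained in~$V_k$. The set
\[A=\{n\in C\mid f_w(n)\in V_k\}=\{n\in C\mid n\dot w\in V_kP\}\]
is closed in~$C$. Let $n\in A$, $\beta\in\Delta$, and $Z\in\fg_\beta$. Then $e^{tZ}n\in A$ for all small~$|t|$. Indeed, if $\beta\notin\Theta$, then $e^{tZ}\in L^\circ$ preserves $V_kP$. If $\beta\in\Theta$, then $Z\in\R X_\beta$ and Proposition~\ref{prop:words} applies. Thus, along an integral curve in~$C$ of the right-invariant vector field defined by~$Z$, the set of times spent in~$A$ is open and closed. Such a curve lies in~$A$ as soon as it meets~$A$. The simple root spaces generate~$\fn$ and $C$~is a connected open subset of~$N$, so the Chow--Rashevskii theorem gives $A=C$. This proves the claim.

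Each $V_k$ is thus a union of pieces, and the increasing sequence $(V_k)$ is eventually constant. For large~$k$, the set~$V_k$ is then a closed subsemigroup of $V^{\geq0}$. By Lemma~\ref{lem:cone}(\ref{cone:sum}) and symmetry, every $Y\in c_\alpha^{\opp}$ is a sum $Y_1+\dots+Y_r$ of extremal elements, so
\[e^Y=\lim_{m\to\infty}\bigl(e^{Y_1/m}\cdots e^{Y_r/m}\bigr)^m\in V_k.\]
Hence $V_k=V^{\geq0}$.
\end{proof}

\section{The non-negative and positive semigroups in $G$}\label{sec:group}

Theorem~\ref{thm:main} and Theorem~\ref{thm:closed_intro}(\ref{intro:ineq}) are contained in the following statement.

\begin{theorem}\label{thm:steps}
For every positive structure on~$G$:
\begin{enumerate}
\item\label{s:swap} $U^{\geq0}V^{\geq0}\subset V^{\geq0}L^{\geq1}U^{\geq0}$.
\item\label{s:dec} $G^{\geq0}=V^{\geq0}L^\circ U^{\geq0}=U^{\geq0}L^\circ V^{\geq0}$.
\item\label{s:ineq} $\delta(g)\,\delta^{\opp}(g)\geq1$ for all $g\in G^{\geq0}$.
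\item\label{s:closed} $G^{\geq0}$ is closed in~$G$.
\item\label{s:int} $G^{>0}=V^{>0}L^\circ U^{>0}=U^{>0}L^\circ V^{>0}$.
\item\label{s:ideal} $G^{\geq0}G^{>0}\subset G^{>0}$ and $G^{>0}G^{\geq0}\subset G^{>0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:unipotent} and symmetry, $U^{\geq0}$ and $V^{\geq0}$ are closed, and they are generated by $\exp\cE$ and $\exp\cE^{\opp}$.

(\ref{s:swap}) The right-hand side contains $V^{\geq0}$. By Proposition~\ref{prop:words} with $t=1$, and since $L^\circ$ normalizes $U^{\geq0}$, it is stable under left multiplication by $\exp\cE$, hence by $U^{\geq0}$.

(\ref{s:dec}) By~(\ref{s:swap}), the subset $V^{\geq0}L^\circ U^{\geq0}$ of $G^{\geq0}$ is a semigroup. It contains the generators of $G^{\geq0}$, so the two are equal. The other equality follows by symmetry.

(\ref{s:ineq}) By~(\ref{s:dec}) we can write $g=uv\ell$ with $u\in U^{\geq0}$, $v\in V^{\geq0}$, and $\ell\in L^\circ$. By~(\ref{s:swap}), $uv=v'\ell'u'$ with $v'\in V$, $\ell'\in L^{\geq1}$, and $u'\in U$. Lemma~\ref{lem:minor} gives $\delta^{\opp}(g)=\chi(\ell)^{-1}$ and $\delta(g)=\chi(\ell')\chi(\ell)$. Their product is $\chi(\ell')\geq1$.

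(\ref{s:closed}) Inequality~(\ref{s:ineq}) extends to the closure of $G^{\geq0}$. So $\delta$ does not vanish on this closure, which therefore lies in $VLU$. In $VLU\simeq V\times L\times U$, the subset $G^{\geq0}\simeq V^{\geq0}\times L^\circ\times U^{\geq0}$ is closed.

(\ref{s:int}) The two product maps are homeomorphisms onto open subsets of~$G$, and $L^\circ$ is open in~$L$. It suffices to take interiors in~(\ref{s:dec}).

(\ref{s:ideal}) For $g\in G^{\geq0}$, the sets $gG^{>0}$ and $G^{>0}g$ are open and contained in $G^{\geq0}$, hence in its interior.
\end{proof}

The density of the positive semigroup, also proved in \cite{GW26}, follows quickly.

\begin{corollary}
The closure of $G^{>0}$ is $G^{\geq0}$.
\end{corollary}

\begin{proof}
Choose a basis of $\bigoplus_\alpha\fu_\alpha$ in~$\cE$. The corresponding one-parameter subgroups generate~$U$. So $U$ is covered by the images of countably many polynomial maps $(t_1,\dots,t_m)\mapsto e^{t_1X_1}\cdots e^{t_mX_m}$ with $X_i\in\cE$. By Sard's theorem one of these maps is a submersion at some point. Being polynomial, it is a submersion at points of $\R_{>0}^m$ arbitrarily close to~$0$. Hence the identity lies in the closure of $U^{>0}$, and by symmetry in that of $V^{>0}$. By Theorem~\ref{thm:steps}(\ref{s:int}) it lies in the closure of $G^{>0}$. Items (\ref{s:ideal}) and~(\ref{s:closed}) of that theorem now give the result.
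\end{proof}

\begin{thebibliography}{CSUW01}

\bibitem[AS04]{AS04}
A.~Agrachev and Yu.~Sachkov, \emph{Control theory from the geometric viewpoint}, Encyclopaedia Math. Sci., vol.~87, Springer, 2004.

\bibitem[Bao26]{Bao26}
H.~Bao, \emph{Total positivity and symmetric spaces}, arXiv:2606.25516, 2026.

\bibitem[CSUW01]{CSUW01}
A.~M. Cohen, A.~Steinbach, R.~Ushirobira, and D.~Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra \textbf{236} (2001), 122--154.

\bibitem[FK94]{FK94}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[GLW21]{GLW}
O.~Guichard, F.~Labourie, and A.~Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584, 2021.

\bibitem[GW25]{GW25}
O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. \textbf{239} (2025); arXiv:2208.10114.

\bibitem[GW26]{GW26}
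O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity II: geometric properties}, arXiv:2606.10761, 2026.

\bibitem[Kna02]{Kna02}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progr. Math., vol.~140, Birkh\"auser, 2002.

\bibitem[Kos10]{Kos10}
B.~Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, Symmetry and spaces, Progr. Math., vol.~278, Birkh\"auser, 2010, pp.~129--152.

\bibitem[Kou95]{Kou95}
K.~Koufany, \emph{Semi-groupe de Lie associ\'e \`a un c\^one sym\'etrique}, Ann. Inst. Fourier \textbf{45} (1995), 1--29.

\bibitem[LL00]{LL00}
J.~Lawson and Y.~Lim, \emph{Lie semigroups with triple decompositions}, Pacific J. Math. \textbf{194} (2000), 393--412.

\bibitem[Lus94]{Lus94}
G.~Lusztig, \emph{Total positivity in reductive groups}, Lie theory and geometry, Progr. Math., vol.~123, Birkh\"auser, 1994, pp.~531--568.

\bibitem[Whi57]{Whi57}
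H.~Whitney, \emph{Elementary structure of real algebraic varieties}, Ann. of Math. (2) \textbf{66} (1957), 545--556.

\end{thebibliography}

\end{document}
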